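\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Quasi-periodic Solutions of the Full $N$-body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $N$ gravitating rigid bodies in space have a set of positive measure of bounded, collision-free, quasi-periodic motions, for all masses and for all shapes whose ellipsoids of inertia are not spheres. We also extend Arnold's planetary theorem to rotating rigid bodies, and show that the point-mass approximation of such systems is valid for all time for most initial conditions.
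\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The full $N$-body problem describes $N$ rigid bodies in space, of arbitrary shape and density, which attract one another by Newton's law \cite{Duboshin,Maciejewski}. The orbits exert torques on the bodies, and the attitudes of the bodies act back on the orbits. When the mutual distances are of order $\eps^{-2}$, the Hamiltonian splits as
$$H=H_{rot}+\eps^2H_0+\eps^6W,$$
where $H_{rot}$ describes $N$ free rigid bodies, $H_0$ is the Hamiltonian of the point-mass problem, and $W$ contains all the multipoles. We ask whether the stability theorems of celestial mechanics, which concern $H_0$, remain true for $H$.

This does not follow directly from the KAM theorem. A free rigid body has three degrees of freedom and only two frequencies, since its angular momentum is fixed in space. The missing frequency, that of the precession, is created by the perturbation. Rotation, revolution and precession have frequencies of orders $1$, $\eps^3$ and $\eps^6$, so we can eliminate the corresponding angles one group after another. After the first two eliminations, the leading term of $W$ is integrable, because the mean tide along an invariant torus of $H_0$ is symmetric about the angular momentum. This term also provides the missing twist.

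The argument uses very little about a rigid body. It applies to any bound cluster of bodies which moves on a non-degenerate invariant torus and has a non-zero mean quadrupole. Our main result, Theorem \ref{main}, is therefore a substitution theorem. In a Keplerian ellipse, or in a non-degenerate torus of the point-mass problem with non-zero mean tides, the points can be replaced by such clusters. Most of the resulting initial conditions lie again on non-degenerate tori. When there are at least three points, the centres of mass moreover follow an exact point-mass solution for all time. The theorem can be iterated, and it has the following consequences.
\begin{itemize}
\item For two rigid bodies on a wide elliptic orbit, the proportion of quasi-periodic motions tends to one. No smallness is required of the eccentricity, the obliquities or the departure from sphericity (Theorem \ref{two}).
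\item For every $N$ and all masses, bounded collision-free quasi-periodic motions have positive measure (Theorem \ref{many}).
\item Arnold's planetary theorem holds for a rigid Sun and rigid planets, which may carry rigid satellites (Theorem \ref{planets}).
\end{itemize}
The only assumption on the shape of an extended body is that its central ellipsoid of inertia is not a sphere. Exceptional bodies such as the homogeneous cube are not covered. Neither are spin-orbit resonances, and we give no numerical value for the threshold on $\eps$.

For point masses, the planetary theorem is due to Arnold \cite{Arnold}, to Herman and F\'ejoz \cite{Fejoz04}, and to Chierchia and Pinzari \cite{CP}. Three bodies of arbitrary masses were treated in \cite{JM,Fejoz02,Zhao}. For any number of point masses of arbitrary size, a positive measure of quasi-periodic motions was announced by F\'ejoz, and a proof has recently been given by Qin and Li \cite{QinLi}. For extended bodies, KAM theory has mostly been applied to models in which the orbit is prescribed, such as the spin-orbit and D'Alembert problems \cite{Celletti,CG}; see \cite{CGM} for planar models with two spins. Bou\'e and Laskar \cite{BL} integrated the truncated and averaged problem of two rigid bodies, and their quadrupolar Hamiltonian is the two-body case of our formula \eqref{Vbar}. Bounded motions of two bodies can also be found near minima of the energy at fixed angular momentum \cite{Scheeres}. Moeckel \cite{Moeckel} proved Scheeres' conjecture that three or more disjoint bodies have no such minima, so this method stops at $N=2$. To our knowledge, no set of positive measure of bounded motions was known for three or more aspherical bodies, and no KAM theorem was known for the untruncated spatial problem of two triaxial bodies.

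Several of our techniques come from the lunar three-body problem. The successive elimination of angles with separated frequencies goes back to Jefferys and Moser \cite{JM} and F\'ejoz \cite{Fejoz02}. As in Zhao \cite{Zhao}, we check the twist scale by scale (see also \cite{HLY}), and push the normal form far enough to meet a polynomial KAM threshold. The disappearance of the pericentre from the quadrupolar term is the phenomenon noticed by Harrington \cite{Harrington}. An induction on the number of bodies, with finite-order normal forms at fixed direction of the angular momentum, is also used in \cite{QinLi}.

\section{Hamiltonian Formalism of the Full $N$-body Problem}

\subsection{Bodies and Clusters}

A \emph{body} is a finite positive measure with compact support which moves rigidly in $\R^3$. It is \emph{aspherical} if its principal moments of inertia about its centre of mass satisfy
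$$0<A_1\le A_2\le A_3,\qquad A_1<A_3 .$$
Throughout the paper, each body is either aspherical or a point mass. A \emph{cluster} is a non-empty finite set of bodies. It is \emph{trivial} if it consists of a single point mass.

The phase space $M$ of a cluster is the cotangent bundle of the manifold of configurations in which the centre of mass is at the origin and the bodies have disjoint supports. The Hamiltonian $H$ is the sum of the kinetic energy and of the potential
$$-\sum_{a<b}\iint\frac{dm_a(\xi)\,dm_b(\xi')}{|\xi-\xi'|}.$$
It is real analytic. We write $\vartheta$ for the Liouville form, $C$ for the total angular momentum, and $D=\sum_a\int\xi\otimes\xi\,dm_a$ for the second moment of the mass. Identifying $\mathfrak{so}(3)$ with $\R^3$, the pull-back of $\vartheta$ by the action $(R,z)\mapsto Rz$ of $SO(3)$ is
\begin{equation}\label{liouville}
\vartheta+C(z)\cdot R^{-1}dR .
\end{equation}

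\subsection{Kolmogorov Tori}\label{tori}

Let $\T=\R/2\pi\Z$, and let $\Delta(\alpha,\tau)$ be the set of $\omega\in\R^d$ such that $|k\cdot\omega|\ge\alpha|k|^{-\tau}$ for all $k\in\Z^d\setminus\{0\}$. A vector is \emph{Diophantine} if it belongs to some $\Delta(\alpha,\tau)$ with $\alpha>0$.

Consider an analytic invariant Lagrangian torus on which the flow is analytically conjugate to a linear flow with Diophantine frequency $\omega$. By Weinstein's theorem \cite{Weinstein}, there are symplectic coordinates $(x,\theta)\in\R^d\times\T^d$ near the torus in which
$$H=\mathrm{const}+\omega\cdot x+O(|x|^2).$$
The \emph{twist} is the mean of $\partial_x^2H(0,\theta)$ over $\theta$. Another choice of coordinates, with the same parametrization of the torus, changes $\partial_x^2H(0,\theta)$ by a derivative along the flow and thus gives the same twist. We speak of a \emph{Kolmogorov torus} if the twist is invertible.

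For a non-trivial cluster, we fix the direction of the angular momentum and set
$$Y=\{z\in M:\ C(z)\in\R_{>0}\,e_3\}.$$
This is an invariant symplectic submanifold of codimension two \cite{GS}. On it, $|C|$ generates the rotations about $e_3$, which we call \emph{vertical rotations}. A \emph{torus of the cluster} is a Kolmogorov torus $T$ of $H|_Y$. A state of $M$ \emph{lies on a torus} if some rotation takes it to such a $T$. Its motion is then quasi-periodic and bounded, and the bodies remain at a positive distance from one another.

The first integral $|C|$ is constant on $T$. Since $T$ is Lagrangian, the vertical rotations preserve $T$. Since they commute with a minimal linear flow, they act on $T$ by translations. We define the \emph{flattening} of $T$ as the mean value
$$\kappa(T)=\langle\,\tr D-3\,e_3\cdot De_3\,\rangle_T .$$
Let $\cK\subset M$ be the set of states which lie on a torus with $\kappa\ne0$. For a trivial cluster, $M$ and $\cK$ are one point. For a single aspherical body, $\cK$ has full measure (Appendix \ref{euler}). By Montel's theorem, the tori for which all the constants involved are bounded form a compact family. Hence $\cK$ and the similar sets below are measurable.

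\subsection{Decomposition into Clusters}\label{decomp}

Consider $p\ge2$ clusters, of total masses $m_1,\dots,m_p$. The objects attached to the $j$-th cluster carry the index $j$. We assume that the set $J$ of indices of non-trivial clusters is not empty. The index $0$ refers to the problem of $p$ point masses $m_1,\dots,m_p$, with positions $Q_j$ and momenta $P_j$. The \emph{tidal tensor} at the $j$-th point is
$$B_j=\sum_{i\ne j}m_i\,\frac{\mathrm{Id}-3\,u_{ij}\otimes u_{ij}}{|Q_i-Q_j|^3},\qquad u_{ij}=\frac{Q_i-Q_j}{|Q_i-Q_j|}.$$
For a torus $T_0\subset Y_0$, the \emph{mean tide} is $\beta_j(T_0)=\langle e_3\cdot B_je_3\rangle_{T_0}$. It is positive, for instance, if all the $u_{ij}$ remain within $35^\circ$ of the horizontal plane.

We define a set $\cO\subset M_0$ of orbital states as follows.
\begin{itemize}
\item If $p\ge3$, it consists of the states lying on a torus $T_0$ with $\beta_j(T_0)\ne0$ for all $j\in J$.
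\item If $p=2$, it consists of the elliptic states with eccentricity $0<e<1$. Here $Y_0$ is the planar Kepler problem with positive angular momentum. We use its Delaunay coordinates $(L,\ell,G,g)$, and $T_0$ denotes a torus on which $L$ and $G$ are constant.
\end{itemize}
Put
$$X=M_0\times M_1\times\dots\times M_p,\qquad \cP=\cO\times\cK_1\times\dots\times\cK_p .$$
For $z=(z_0,\dots,z_p)\in X$, let $\delta_\eps(z)$ be the state of the union of the clusters in which the $j$-th cluster has internal state $z_j$, centre of mass $\eps^{-2}Q_j$ and total momentum $\eps P_j$. Thus the orbit is dilated according to Kepler's law, and the bodies and their spins are left unchanged. On any relatively compact open set, $\delta_\eps$ is defined for small $\eps>0$ and is a diffeomorphism onto its image. The Liouville form and the angular momentum of the union pull back to
$$\eps^{-1}\vartheta_0+\sum_{j\ge1}\vartheta_j\qquad\text{and}\qquad \eps^{-1}C_0+\sum_{j\ge1}C_j .$$

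\begin{lem}\label{expansion}
The Hamiltonian of the union satisfies
$$H\circ\delta_\eps=\sum_{j\in J}H_j+\eps^2H_0+\eps^6W,$$
where $W$ is invariant under rotations and analytic in $(z,\eps)$ near $X\times\{0\}$. Moreover $W|_{\eps=0}=\frac12\sum_{j\in J}\tr(D_jB_j)$.
\end{lem}

\begin{proof}
The kinetic energy splits by K\"onig's theorem. The mutual potential of the clusters $i$ and $j$ is
$$-\eps^2\iint\frac{dm_i(\xi)\,dm_j(\xi')}{|Q_i-Q_j+\eps^2(\xi-\xi')|},$$
where $\xi$ and $\xi'$ are measured from the respective centres of mass. This is analytic in $(z,\eps)$. Expand the integrand in powers of $\eps^2$. The term of order zero belongs to $H_0$, and the term of order one integrates to zero. The term of order two contributes
$$\frac{\eps^6}{2|Q_i-Q_j|^3}\tr\big[(m_jD_i+m_iD_j)(\mathrm{Id}-3u_{ij}\otimes u_{ij})\big].\qedhere$$
\end{proof}

\subsection{Reduction of the $SO(3)$-Symmetry}

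The orbital angular momentum is much larger than the internal ones. The manifold $Y$ of the union is therefore close to
$$X'=Y_0\times M_1\times\dots\times M_p,$$
which we equip with the form $\Omega_\eps=\eps^{-1}d\vartheta_0+\sum_{j\ge1}d\vartheta_j$. We need to identify the two manifolds symplectically without disturbing the large terms of the Hamiltonian.

\begin{lem}\label{reduction}
Let $\cT\subset X'$ be compact and invariant under vertical rotations. On a neighbourhood of $\cT$ there are embeddings $\Psi_\eps$ into $X$, analytic in all variables including $\eps$ near $0$, with the following properties.
\begin{enumerate}
\item $\Psi_0$ is the inclusion, and $\Psi_\eps$ commutes with vertical rotations.
\item $H_j\circ\Psi_\eps=H_j$ for $0\le j\le p$.
\item For $\eps>0$, the map $\delta_\eps\circ\Psi_\eps$ is a symplectic diffeomorphism, for the form $\Omega_\eps$, onto an open subset of the manifold $Y$ of the union.
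\end{enumerate}
\end{lem}

\begin{proof}
Let $F_1,F_2,F_3$ be the components of $\sum_{j\ge1}C_j$, and let $F_4=|C_0|$. Let $R$ be the small rotation about a horizontal axis such that $Re_3$ has horizontal part $-\eps(F_1,F_2)/F_4$. Then $R=\exp(\eps\chi)$, where $\chi$ is a horizontal vector which is analytic in $(F,\eps)$. Define
$$\Psi'_\eps(z)=(Rz_0,z_1,\dots,z_p).$$
The total angular momentum of $\delta_\eps\Psi'_\eps(z)$ is vertical and points upwards. By a count of dimensions, $\delta_\eps\Psi'_\eps$ is a diffeomorphism onto an open subset of $Y$.

By \eqref{liouville}, this map pulls the symplectic form back to $\Omega_\eps+\eps\,d\sigma$, where
$$\sigma=\eps^{-2}F_4\;e_3\cdot R^{-1}dR .$$
We have $R^{-1}dR=\eps\,d\chi+O(\eps^2)$, and $d\chi$ is horizontal. Hence $\sigma=\sum_a\sigma_a(F,\eps)\,dF_a$ with analytic coefficients. The form $\sigma$ is invariant under vertical rotations.

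We remove $\eps\,d\sigma$ by Moser's method. For $0\le s\le1$, we solve
$$\iota_v(\Omega_\eps+s\eps\,d\sigma)=-\eps\sigma$$
with $v=\sum_av_aX_{F_a}$, where $X_{F_a}$ is the Hamiltonian vector field of $F_a$ for $\Omega_\eps$. The fields $X_{F_1},X_{F_2},X_{F_3}$ generate the simultaneous rotations of $z_1,\dots,z_p$. The field $X_{F_4}$ is $\eps$ times the generator of the vertical rotations of $z_0$. Both sides of the equation are combinations of the $dF_a$. Equating coefficients gives a $4\times4$ linear system with matrix $\mathrm{Id}+O(\eps)$ and right-hand side $O(\eps)$. Its solution is analytic and $O(\eps)$.

The form $\Omega_\eps+s\eps\,d\sigma$ is non-degenerate, so $v$ is unique and hence invariant under vertical rotations. The time-one map $\psi_\eps$ of $v$ pulls $\Omega_\eps+\eps\,d\sigma$ back to $\Omega_\eps$. Set $\Psi_\eps=\Psi'_\eps\circ\psi_\eps$. This map moves each component $z_j$ by a rotation, which proves (2).
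\end{proof}

\section{The Averaging Procedure}

We use the following standard fact. Let $\omega$ be Diophantine, and let $R$ be analytic in $\theta$ and in some parameters. Then the equation $\omega\cdot\partial_\theta\chi=R-\langle R\rangle$ has a unique analytic solution with zero mean. This solution inherits the order of vanishing of $R$ in the parameters, and its invariance under translations of the angles. Each construction below has finitely many steps, and domains are shrunk without further mention.

\subsection{Birkhoff Coordinates}

\begin{lem}\label{birkhoff}
Let $T$ be a Kolmogorov torus of $H$, with frequency $\omega$, and let $n\ge3$.
\begin{enumerate}
\item There are analytic symplectic coordinates near $T=\{x=0\}$ in which $H=E(x)+O(|x|^n)$. Here $E'(0)=\omega$, and $E''(0)$ is the twist.
\item If $T$ is a torus of a cluster, these coordinates can be chosen so that vertical rotations act by translations of $\theta$. Then $|C|$ is a function of $x$.
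\item Suppose that $H$ depends analytically on a parameter $w$, and that $T$ is a Kolmogorov torus for $w=0$. Then a composition of time-one maps of $w$-dependent Hamiltonians gives $H=E(x,w)+O((|x|+|w|)^n)$, with $E(\cdot,0)$ as in (1).
\end{enumerate}
\end{lem}

\begin{proof}
Start from the coordinates of Section \ref{tori}. Give $x$ the weight $1$ and $w$ the weight $2$. Let $R$ be the homogeneous term of lowest weight $m\ge2$ which depends on $\theta$, and solve $\omega\cdot\partial_\theta\chi=R-\langle R\rangle$. The time-one map of $\chi$ replaces $R$ by $\langle R\rangle$, and otherwise changes only terms of weight greater than $m$. Repeating this up to weight $2n$ proves (1) and (3).

For (2), start from the equivariant form of Weinstein's theorem \cite{GS}, whose proof by Moser's method is valid for analytic data. Vertical rotations then act by translations of $\theta$. All the functions $\chi$ are invariant under these translations.
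\end{proof}

\subsection{Elimination of a Group of Angles}

Let $\cA$ be the algebra of functions of $(x,\theta,\eps)$ which are real analytic near $\{0\}\times\T^d\times\{0\}$. Let $\cA_m$ be the ideal of those whose Taylor series in $(x,\eps)$ contains only monomials $x^k\eps^l$ with $|k|+2l\ge m$. We put $\cA_{-1}=\cA$. A function in $\cA_m$ is $O(\eps^{m/2})$ where $x=O(\eps^{1/2})$.

Fix $b_i\in\{0,1\}$, and consider the form $\sum_i\eps^{-b_i}dx_i\wedge d\theta_i$. Its Poisson bracket is
$$\{f,g\}=\sum_i\eps^{b_i}(\partial_{x_i}f\,\partial_{\theta_i}g-\partial_{\theta_i}f\,\partial_{x_i}g),$$
and $\{\cA_m,\cA\}\subset\cA_{m-1}$. A change of variables $\mathrm{id}+O(\eps)$ which is analytic in $\eps$ preserves each $\cA_m$.

\begin{lem}\label{averaging}
Divide the angles into three groups $\theta^0,\theta^1,\theta^2$, of which the first and the last may be empty. Let $H=U(x,\eps)+\eps^aV$, where $U,V\in\cA$ and $V$ is independent of $\theta^0$. Suppose that, for an integer $0\le c<a$ and a Diophantine vector $\omega$,
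$$\eps^{b_i}\partial_{x_i}U\in\eps^c(\omega_i+\cA_1)\ \text{ in group 1},\qquad \eps^{b_i}\partial_{x_i}U\in\eps^c\cA_1\ \text{ in group 2}.$$
Then for every $n$ there is a symplectic map $\Phi=\mathrm{id}+O(\eps)$, analytic in $(x,\theta,\eps)$, such that
$$H\circ\Phi=U+\eps^a\big(\langle V\rangle|_{\eps=0}+\eps V_1\big)\pmod{\cA_n}.$$
Here $\langle\cdot\rangle$ is the mean over $\theta^1$, and $V_1\in\cA$ is independent of $\theta^0$ and $\theta^1$. If $V$ is invariant under a group of translations of the angles, so is $V_1$.
\end{lem}

\begin{proof}
Suppose that $H=U+\eps^a(V_*+R)$, where $V_*$ is independent of $\theta^0$ and $\theta^1$, and $R\in\cA_m$ is independent of $\theta^0$. Initially $m=0$, $V_*=0$ and $R=V$. Let $\chi\in\cA_m$ be the solution with zero mean of $\omega\cdot\partial_{\theta^1}\chi=R-\langle R\rangle$. Let $\Phi^s$ be the flow of $F=\eps^{a-c}\chi$.

Since $\chi$ is independent of $\theta^0$, the hypothesis gives
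$$\{F,U\}=-\eps^a\Big(R-\langle R\rangle+\sum_iu_i\,\partial_{\theta_i}\chi\Big),$$
where the $u_i\in\cA_1$ are independent of the angles. In particular $\{F,H\}\in\eps^a\cA_m$. Now
$$H\circ\Phi^1=H+\{F,H\}+\int_0^1(1-s)\{F,\{F,H\}\}\circ\Phi^s\,ds .$$
The integral and the term $\{F,\eps^a(V_*+R)\}$ belong to $\eps^{2a-c}\cA_{m-1}\subset\eps^{a+1}\cA_{m-1}$. Therefore
$$H\circ\Phi^1=U+\eps^a(V_*+\langle R\rangle+R'),\qquad R'\in-\sum_iu_i\,\partial_{\theta_i}\chi+\eps\cA_{m-1}\subset\cA_{m+1}.$$
The new remainder is independent of $\theta^0$, and $\langle R'\rangle=0$ at $\eps=0$. Hence only the first step contributes to $V_*|_{\eps=0}$. After $n$ steps the remainder lies in $\cA_n$. Every operation commutes with translations of the angles.
\end{proof}

\section{The Quadrupolar Dynamics}

\subsection{Coordinates}

Fix $\zeta\in\cP$, and rotate it so that its orbital component lies on a torus $T_0\subset Y_0$. For $j\in J$, its $j$-th component is a rotated image of a point of a torus $T_j\subset Y_j$. Let $c_j$ be the cosine of the angle between $C_j$ and $C_0$ at $\zeta$. We assume that $c_j\ne\pm1$.

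Let $R_1$ and $R_3$ denote the rotations about $e_1$ and $e_3$. A state of $M_j$ whose angular momentum is not vertical can be written uniquely as
$$z_j=R_3(h_j)R_1(i_j)\,y_j,\qquad y_j\in Y_j,\quad h_j\in\T,\quad 0<i_j<\pi .$$
Put $S_j=|C_j|$ and $Z_j=S_j\cos i_j$. By \eqref{liouville}, $\vartheta_j=\vartheta_j|_{Y_j}+Z_j\,dh_j$.

Fix an order $n\ge3$. We use three groups of action-angle variables on $X'$, with the actions translated so as to vanish at $\zeta$.
\begin{itemize}
\item The \emph{internal} variables $(x_{int},\theta_{int})$ are the coordinates of Lemma \ref{birkhoff}(2) for all the $T_j$, $j\in J$.
\item The \emph{orbital} variables $(x_{orb},\theta_{orb})$ are the coordinates of Lemma \ref{birkhoff}(2) for $T_0$ if $p\ge3$, and $(L,\ell)$ if $p=2$.
\item The \emph{secular} variables $(x_{sec},\theta_{sec})$ are the pairs $(Z_j,h_j)$, $j\in J$, together with $(G,g)$ if $p=2$.
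\end{itemize}
Then $\Omega_\eps=\sum\eps^{-b_i}dx_i\wedge d\theta_i$, where $b_i=1$ exactly for the variables which come from $Y_0$. Apply Lemma \ref{reduction} to the torus $\cT=\{x=0\}$. With Lemma \ref{expansion}, we obtain
\begin{equation}\label{start}
H\circ\delta_\eps\circ\Psi_\eps=E_{int}(x_{int})+\eps^2E_{orb}(x_{orb})+\eps^6V\pmod{\cA_n},
\end{equation}
where $V=W\circ\Psi_\eps\in\cA$ is invariant under vertical rotations. The matrices $E_{int}''(0)$ and $E_{orb}''(0)$ are invertible, and $E_{orb}'(0)$ is Diophantine. For $p=2$ this holds because $E_{orb}$ is a non-zero multiple of $L^{-2}$.

\subsection{The Quadrupolar Hamiltonian}

\begin{lem}\label{quadrupole}
The mean of $V|_{\eps=0}$ over $\theta_{int}$ and $\theta_{orb}$ is independent of $\theta_{sec}$. It equals
\begin{equation}\label{Vbar}
\overline V(x)=\frac18\sum_{j\in J}\kappa_j\,\beta_j\Big(1-3\frac{Z_j^2}{S_j^2}\Big).
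\end{equation}
Here $\kappa_j$ and $S_j$ depend only on $x_{int}$, and $\beta_j$ depends only on the actions of $Y_0$. At $x=0$ we have $\kappa_j=\kappa(T_j)$ and $\beta_j=\beta_j(T_0)$. If $p=2$, then $\beta_j$ is a positive constant times $L^{-3}G^{-3}$.
\end{lem}

\begin{proof}
Vertical rotations of $y_j$ are translations of the internal angles. The mean of $D_j(y_j)$ is therefore symmetric about $e_3$. Let $\kappa_j$ be the mean of $\tr D_j(y_j)-3e_3\cdot D_j(y_j)e_3$. Then the mean of $D_j(z_j)$ has the form
$$\langle D_j\rangle=\text{scalar}-\tfrac12\kappa_j\,s_j\otimes s_j,\qquad s_j=C_j/S_j .$$

The tensor $B_j$ is traceless. If $p\ge3$, its mean over $\theta_{orb}$ is symmetric about $e_3$ for the same reason as above. Hence
\begin{equation}\label{Bbar}
\langle B_j\rangle=\tfrac12\beta_j(3\,e_3\otimes e_3-\mathrm{Id}).
\end{equation}

If $p=2$, let $a$ be the semi-major axis, $r$ the distance and $f$ the true anomaly. Then
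$$\frac{d\ell}{r^3}=\frac{(1+e\cos f)\,df}{a^3(1-e^2)^{3/2}} .$$
The tensor $u_{12}\otimes u_{12}$ is $\pi$-periodic in $f$, so the term $e\cos f$ contributes nothing. The mean of this tensor over $f$ is $\frac12(\mathrm{Id}-e_3\otimes e_3)$, which is independent of $g$. Thus \eqref{Bbar} holds again, with $\beta_j=m_{3-j}\,a^{-3}(1-e^2)^{-3/2}$. This is a positive multiple of $L^{-3}G^{-3}$.

The tensors $D_j$ and $B_j$ depend on different variables. So $\overline V=\frac12\sum_j\tr(\langle D_j\rangle\langle B_j\rangle)$, which is \eqref{Vbar} because $s_j\cdot e_3=Z_j/S_j$.
\end{proof}

From now on $\kappa_j,\beta_j,S_j$ denote the values at $\zeta$, all of which are non-zero. The precession frequencies and their derivatives at $x=0$ are
$$\nu_j=\partial_{Z_j}\overline V=-\frac{3\kappa_j\beta_jc_j}{4S_j},\qquad \partial_{Z_j}^2\overline V=-\frac{3\kappa_j\beta_j}{4S_j^2},\qquad \partial_{Z_i}\partial_{Z_j}\overline V=0\quad(i\ne j).$$
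In particular the Hessian of $\overline V$ with respect to the $Z_j$ is invertible.

If $p=2$, we must add the variable $G$. We have $\partial_G^2\overline V=12\overline V/G^2$ and $\partial_G\partial_{Z_j}\overline V=-3\nu_j/G$. The Schur complement of the $Z$-block is therefore
\begin{equation}\label{schur}
\frac{3}{2G^2}\sum_j\kappa_j\beta_j(1-3c_j^2)+\frac{27}{4G^2}\sum_j\kappa_j\beta_jc_j^2=\frac{3}{4G^2}\sum_j\kappa_j\beta_j(2+3c_j^2).
\end{equation}

We call $\zeta\in\cP$ \emph{regular} if the following conditions hold.
\begin{itemize}
\item[(R1)] The vector $E_{int}'(0)$, formed by the frequencies of all the $T_j$, $j\in J$, is Diophantine.
\item[(R2)] No $c_j$ equals $\pm1$, and $(\nu_j)_{j\in J}$ is Diophantine.
\item[(R3)] If $p=2$, the sum \eqref{schur} is not zero.
\end{itemize}
These conditions do not depend on $n$. At a regular point, the Hessian $\partial^2_{x_{sec}}\overline V(0)$ is invertible for every $p\ge2$.

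\subsection{The Integrable Approximation}

\begin{prop}\label{normalform}
Let $\zeta$ be regular and $n\ge3$. There is a symplectic map $\Phi=\mathrm{id}+O(\eps)$, analytic in $(x,\theta,\eps)$, such that $\Theta_\eps=\Psi_\eps\circ\Phi$ satisfies
$$H\circ\delta_\eps\circ\Theta_\eps=E(x,\eps)\pmod{\cA_n},\qquad E=E_{int}+\eps^2E_{orb}+\eps^6\overline V+\eps^7E_1(x,\eps).$$
For complex $x$ in a fixed neighbourhood of $0$ and small $\eps>0$, we have $(\partial_x^2E)^{-1}=O(\eps^{-6})$.
\end{prop}

\begin{proof}
We apply Lemma \ref{averaging} three times to \eqref{start}.

First take $U=E_{int}+\eps^2E_{orb}$, $\theta^1=\theta_{int}$, $a=6$ and $c=0$. The vector $\omega$ is Diophantine by (R1). The other frequencies of $U$ are $O(\eps^3)$ and so belong to $\cA_1$.

Next take the same $U$, with $\theta^0=\theta_{int}$, $\theta^1=\theta_{orb}$, $a=6$ and $c=3$. The orbital frequencies are $\eps^3E_{orb}'$, and the secular ones vanish. By Lemma \ref{quadrupole}, the Hamiltonian becomes $U+\eps^6\overline V+\eps^7V_1$ modulo $\cA_n$, where $V_1$ depends on no angle other than $\theta_{sec}$.

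Finally replace $U$ by $U+\eps^6\overline V$, and take $\theta^0=(\theta_{int},\theta_{orb})$, $\theta^1=(h_j)$, $a=7$ and $c=6$. The vector $\omega=(\nu_j)$ is Diophantine by (R2). If $p\ge3$, no angle is left. If $p=2$, then $\theta^2=g$, and its frequency $\eps^7\partial_G\overline V$ lies in $\eps^6\cA_1$ as required. The resulting function can depend on no angle other than $g$. It is also invariant under vertical rotations, which translate $g$ and all the $h_j$ by the same amount. Hence it is independent of $g$.

For the Hessian, let $\Sigma$ be the diagonal matrix equal to $1$, $\eps^{-1}$ and $\eps^{-3}$ on the internal, orbital and secular groups respectively. Then
$$\Sigma\,\partial_x^2E\,\Sigma=\operatorname{diag}\big(E_{int}'',\ E_{orb}'',\ \partial^2_{x_{sec}}\overline V\big)+O(\eps).$$
The three blocks are invertible near $x=0$, which gives the bound.
\end{proof}

\section{The KAM Theorem and Applications}

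\subsection{A Theorem with Parameters}

We use Theorem A of P\"oschel \cite{Poeschel}, with its estimates slightly weakened. For a ball $\Omega\subset\R^d$, let $\Omega_\alpha$ be the set of points of $\Omega\cap\Delta(\alpha,\tau)$ at distance at least $\alpha$ from $\partial\Omega$.

\begin{theo}[P\"oschel]\label{KAM}
Given $d\ge2$ and $\tau>d-1$, there are $\gamma,c>0$ with the following property. Let $r,s,\varrho\le1$, with $\alpha s^{\tau+1}\le\varrho$. Let $P(I,\theta,\omega)$ be real analytic on the complex domain
$$|I|<r,\qquad |\operatorname{Im}\theta|<s,\qquad \operatorname{dist}(\omega,\Omega_\alpha)<\varrho,$$
and suppose that its supremum satisfies $|P|\le\gamma\alpha rs^{\tau+1}$.

Then for each $\omega\in\Omega_\alpha$ there are $\varphi(\omega)\in\Omega$ and a Lagrangian embedding $\Gamma_\omega$ of $\T^d$, analytic for $|\operatorname{Im}\theta|<s/2$, which conjugates the linear flow of frequency $\omega$ to the flow of $\varphi(\omega)\cdot I+P(I,\theta,\varphi(\omega))$. The maps $\varphi(\omega)-\omega$ and $\Gamma_\omega(\theta)-(0,\theta)$ are bounded by $c|P|/(\alpha rs^{\tau+1})$. Their Lipschitz constants with respect to $\omega$ are at most $c|P|/(\alpha^2rs^{2\tau+2})$.
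\end{theo}

\subsection{A Polynomial Threshold}

For the iteration we need to know that the surviving tori again have an invertible twist. The next statement includes this fact. It requires no bound on the frequencies themselves.

\begin{cor}\label{polyKAM}
Given $d\ge2$ and $\tau\ge d$, there is $q>0$ with the following property. Let $K\ge2$ and $0<\eta\le K^{-q}$, and let $\cB\subset\R^d$ be a box with sides at most $K$. Let $E(x)$ and $f(x,\theta)$ be real analytic on the complex $K^{-1}$-neighbourhood of $\cB\times\T^d$, where they satisfy
$$|E''|\le K,\qquad |(E'')^{-1}|\le K,\qquad |f|\le\eta .$$
Then for each $x\in\cB$ with $E'(x)\in\Delta(\eta^{1/5},\tau)$, the Hamiltonian $E+f$ has a Kolmogorov torus of frequency $E'(x)$. Its linearizing parametrization is $\eta^{1/20}$-close to $\theta\mapsto(x,\theta)$. These tori cover $\cB\times\T^d$ up to a set of measure at most $\eta^{1/20}$.
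\end{cor}

\begin{proof}
Write $u\lesssim v$ if $u\le K^{c}v$ for some $c$ depending only on $d$ and $\tau$. For large $q$, any such factor $K^c$ is less than an arbitrarily small fixed power of $\eta^{-1}$.

Cauchy's estimate gives $|E'''|\lesssim1$. By the inverse function theorem, we can cut $\cB$ into $\lesssim1$ small boxes with the following property. The image of each box under $E'$ lies in a real ball $\Omega$, at distance $\gtrsim1$ from its boundary, and $E'$ has an analytic inverse $\omega\mapsto x(\omega)$ on a complex neighbourhood of $\Omega$ of width $\gtrsim1$. It suffices to treat one such box, which we still call $\cB$.

Take $\alpha=\varrho=\eta^{1/5}$, $r=\eta^{1/2}$, $s=1/(2K)$ and
$$P(I,\theta,\omega)=(E+f)(x(\omega)+I,\theta)-E(x(\omega))-\omega\cdot I .$$
Then $|P|\lesssim\eta$, so Theorem \ref{KAM} applies. Let $\cB_*$ be the set of $x\in\cB$ with $E'(x)\in\Delta(\alpha,\tau)$. For $x\in\cB_*$ and $\omega=E'(x)$, the map
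$$\Xi(x,\theta)=\big(x(\varphi(\omega)),0\big)+\Gamma_\omega(\theta)$$
parametrizes an invariant Lagrangian torus of $E+f$. On $\cB_*\times\T^d$, the difference $\Xi-\mathrm{id}$ and its $\theta$-derivative are $\lesssim\eta^{3/10}$, and its Lipschitz constant is $\lesssim\eta^{1/10}$.

It follows that $\Xi$ changes the measure of $\cB_*\times\T^d$ by $\lesssim\eta^{1/10}$. Its image lies within distance $\lesssim\eta^{3/10}$ of $\cB\times\T^d$. Since $\tau>d-1$, the measure of $\cB\setminus\cB_*$ is $\lesssim\alpha$. Hence the uncovered part of $\cB\times\T^d$ has measure $\lesssim\eta^{1/10}$.

Write one of the tori as $\theta\mapsto(v(\theta),u(\theta))$. It is Lagrangian, so the map
$$(y,\theta)\mapsto\big(v(\theta)+u'(\theta)^{-T}y,\ u(\theta)\big)$$
is symplectic. In these coordinates the twist is the mean of
$$(u')^{-1}\,\partial_x^2(E+f)(v,u)\,(u')^{-T}.$$
This differs from $E''(x)$ by $\lesssim\eta^{3/10}$, and is therefore invertible.
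\end{proof}

\subsection{Abundance of Regular Points}

\begin{cor}\label{regular}
Almost every point of $\cP$ is regular.
\end{cor}

\begin{proof}
Rotate the components $z_j$, $j\in J$, independently of one another. This preserves $\cP$ and the non-zero numbers $\kappa_j,\beta_j,S_j$. Under Haar measure, the $c_j$ are independent and uniformly distributed in $[-1,1]$. Thus (R2) and (R3) hold almost everywhere, by Fubini's theorem.

For (R1), consider the Hamiltonian $\sum_{j\in J}H_j$ on $\prod_{j\in J}Y_j$, and let $2d$ be the dimension of this manifold. Let $\mathcal N$ be the union of the products $\prod T_j$ whose joint frequency vector is not Diophantine. No point of $\mathcal N$ lies on a Kolmogorov torus of $\sum H_j$. Indeed, the closure of its orbit would be a $d$-dimensional torus contained in $\prod T_j$. The two tori would coincide, and their frequencies would differ by an element of $GL(d,\Z)$.

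Near any product $\prod T_j$, Lemma \ref{birkhoff} applied to each factor gives
$$\sum H_j=E_{int}(x)+O(|x|^n),$$
with $E_{int}''(0)$ invertible. Apply Corollary \ref{polyKAM} to the box $|x|\le r$, with $K=1/r$, $\eta=r^{n-1}$ and $n$ large. As $r\to0$, the Kolmogorov tori cover this neighbourhood up to measure $o(r^{2d})$. So $\mathcal N$ has density zero at each of its points, and is a null set. Away from $C_j=0$, each $M_j$ is locally the product of $Y_j$ and an open subset of the sphere. Hence the rotated images of $\mathcal N$ also form a null set.
\end{proof}

\section{Quasi-periodic Orbits of Gravitating Rigid Bodies}

\subsection{The Substitution Theorem}

We keep the notation of Section \ref{decomp}. For $z\in X$, we write the solution with initial condition $\delta_\eps(z)$ as $\delta_\eps(z(t))$. Thus $z_0(t)$ is the rescaled state of the centres of mass.

\begin{theo}\label{main}
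Let $\mathbb P$ be an absolutely continuous probability measure on $X$ which is carried by $\cO\times\cK_1\times\dots\times\cK_p$. The following statements hold for all $z$ outside a set whose probability tends to $0$ as $\eps\to0$.
\begin{enumerate}
\item[(a)] The state $\delta_\eps(z)$ lies on a torus of the union of the clusters. This torus has non-zero flattening if $p=2$, or if $z_0$ lies $\mathbb P$-almost surely on a torus of non-zero flattening.
\item[(b)] For $j\in J$, the internal energy $H_j$, the spin $|C_j|$ and the cosine of the angle between $C_j$ and the total angular momentum remain within $\eps^{1/2}$ of their initial values, for all $t\in\R$.
\item[(c)] If $p\ge3$, there is a quasi-periodic solution $z^*_0$ of the point-mass problem such that
$$\sup_{t\in\R}|z_0(t)-z_0^*(\eps^3t)|\le\eps^{1/2}.$$
\item[(d)] If $p=2$, the semi-major axis and the eccentricity of $z_0(t)$ remain within $\eps^{1/2}$ of their initial values. The orbital plane remains within an angle $\eps^{1/2}$ of the plane orthogonal to the total angular momentum.
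\end{enumerate}
\end{theo}

\begin{proof}
Let $\cE_\eps\subset X$ be the set where $\delta_\eps$ is undefined or one of the statements fails. It is invariant under rotations. We first estimate its outer measure near a regular point $\zeta$, and then integrate over $\zeta$.

\smallskip\noindent\emph{Step 1: the tori.}
Apply Proposition \ref{normalform} at $\zeta$, with an order $n$ to be chosen. Let $d$ be the number of angles. In the variables $I_i=\eps^{-b_i}x_i$ the symplectic form is standard, and the set $|x|\le\eps^{1/2}$ is a box with sides at most $2\eps^{-1/2}$. On the complex $\eps^9$-neighbourhood of this box times $\T^d$, we have
$$\partial_I^2E=O(1),\qquad (\partial_I^2E)^{-1}=O(\eps^{-8}),$$
and the remainder is $O(\eps^{n/2})$. We apply Corollary \ref{polyKAM} with
$$\tau=d,\qquad K=\eps^{-9},\qquad \eta=\eps^{(n-1)/2}.$$
The exponent $q$ does not depend on $n$. We can therefore fix $n$ so large that $\eta\le K^{-q}$ and $\eta^{1/20}\le\eps^{\dim X+1}$. If $p\ge3$, we also require $\eta\le K^{-q}$ for the exponent $q$ which corresponds to the same $\tau$ and to the dimension of $T_0$.

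For small $\eps$ we obtain Kolmogorov tori which cover $\{|x|\le\eps^{1/2}\}\times\T^d$ up to measure $\eps^{\dim X+1}$. By Lemma \ref{reduction}, their images under $\delta_\eps\Theta_\eps$ are tori of the union. A solution on one of them has the form
\begin{equation}\label{solution}
(x(t),\theta(t))=(x^*,\theta^*+t\,\omega^*)+O(\eps),\qquad \omega^*_i=\eps^{b_i}\partial_{x_i}E(x^*,\eps),
\end{equation}
uniformly in $t$. Here $|x^*|\le\eps^{1/2}$ and $\omega^*\in\Delta(\eta^{1/5},\tau)$.

\smallskip\noindent\emph{Step 2: the properties of the motions.}
The map $\Theta_\eps$ differs by $O(\eps)$ from the coordinate map $\Theta_0$. Under $\Theta_0$, the quantities in (b) and (d) are analytic functions of $x$ alone, up to $O(|x|^n)$, and the orbital plane is horizontal. Hence they vary by $O(\eps)$ along \eqref{solution}. This proves (b) and (d) on our tori.

The second moment of the union is $\eps^{-4}D_0+\sum_{j\ge1}D_j$. So the flattening of the new torus is $\eps^{-4}(\kappa(T_0)+o(1))$. If $p=2$, the positions on $T_0$ are horizontal, and $\kappa(T_0)=\langle\tr D_0\rangle>0$. This proves (a).

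Now let $p\ge3$. The orbital part of $\omega^*$ is
$$\omega^*_{orb}=\eps^3\big(E_{orb}'(x^*_{orb})+O(\eps^4)\big)=\eps^3E_{orb}'(x'),$$
for some $x'=x^*_{orb}+O(\eps^4)$. Test the Diophantine condition on $\omega^*$ with integer vectors supported on the orbital indices. This shows that $E_{orb}'(x')\in\Delta(\eta^{1/5},\tau)$.

Apply Corollary \ref{polyKAM}, with the same $\tau$, $K$ and $\eta$, to $H_0=E_{orb}+O(|x_{orb}|^n)$ on the box $|x_{orb}|\le2\eps^{1/2}$. It gives a point-mass torus whose frequency is exactly $E_{orb}'(x')$. This torus carries a solution $z_0^*$ whose coordinates at time $\eps^3t$ are
$$(x',\ \theta^*_{orb}+t\,\omega^*_{orb})+O(\eps),$$
uniformly in $t$. Comparison with \eqref{solution} proves (c).

\smallskip\noindent\emph{Step 3: the local estimate.}
For a unit vector $u$ near $e_3$, let $R_u$ be the small rotation about a horizontal axis which takes $e_3$ to $u$. The map
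$$(u,x,\theta)\mapsto R_u\Theta_\eps(x,\theta)\in X$$
is analytic in $\eps$. At $\eps=0$ it is a local diffeomorphism, and it takes some point $(e_3,0,\theta^0)$ to $\zeta$. For small $\eps$, the ball $B(\zeta,\eps)$ in any fixed chart is therefore contained in the image of a ball of radius $O(\eps)$ about this point. The Jacobian is bounded there, and $|x|\le\eps^{1/2}$. By Steps 1 and 2,
\begin{equation}\label{local}
\operatorname{meas}^*\big(\cE_\eps\cap B(\zeta,\eps)\big)=O(\eps^{\dim X+1}),
\end{equation}
with a constant which depends on $\zeta$.

\smallskip\noindent\emph{Step 4: integration.}
Replace $\cE_\eps$ by a measurable hull, which does not affect \eqref{local}. By a partition of unity, we may assume that $\mathbb P$ has a density $\rho$ with compact support in one chart. Let $\phi_\eps$ be the indicator function of the ball $B(0,\eps)$, normalized to have integral one. Then
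$$\mathbb P(\cE_\eps)\le\int\rho\cdot(\phi_\eps*1_{\cE_\eps})+\|\rho-\phi_\eps*\rho\|_{L^1}.$$
The last term tends to zero. The function $\phi_\eps*1_{\cE_\eps}$ is bounded by $1$. By \eqref{local} and Corollary \ref{regular}, it tends to zero $\mathbb P$-almost everywhere. Dominated convergence completes the proof.
\end{proof}

\subsection{Two Bodies}

Take $p=2$, and let each cluster be a single aspherical body. By Lemma \ref{top}, the sets $\cK_1$ and $\cK_2$ have full measure. Theorem \ref{main} then reads as follows.

\begin{theo}\label{two}
Consider any two aspherical bodies. Choose their attitudes, their spins and an elliptic Keplerian state according to any absolutely continuous probability measure, and dilate the orbit by $\delta_\eps$. With probability tending to one as $\eps\to0$, the motion lies on an analytic invariant torus with $8$ Diophantine frequencies. The spins, the rotational energies, the obliquities, the rescaled semi-major axis and the eccentricity then remain nearly constant for all time, in the sense of Theorem \ref{main}(b) and (d).
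\end{theo}

\subsection{Any Number of Bodies}

A \emph{hierarchy} is a binary tree whose leaves are the bodies, and in which no two point masses have the same parent. Hierarchies exist as soon as one body is aspherical: start with that body and add the others one at a time.

Choose a state for each body. For each of the $N-1$ nodes $v$, choose an elliptic Keplerian state and a number $\eps_v>0$. Applying the maps $\delta_{\eps_v}$ from the leaves to the root assembles these data into a state of the whole system.

\begin{theo}\label{many}
Consider $N\ge2$ bodies of arbitrary masses. Suppose that each is aspherical or a point mass, and that at least one is aspherical. Then the set $\cK$ of this system has positive measure. In particular, its bounded, collision-free, quasi-periodic motions have positive measure.

More precisely, fix a hierarchy, a number $\varsigma>0$, and an absolutely continuous probability measure on the states of the bodies and the Keplerian states. If the $\eps_v$ are chosen successively small enough, from the leaves to the root, the assembled state belongs to $\cK$ with probability greater than $1-\varsigma$.
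\end{theo}

\begin{proof}
At the leaves, the sets $\cK$ have full measure by Lemma \ref{top}. Consider a node $v$, and condition on the event that the states of its two children belong to their sets $\cK$. The maps $\delta_\eps$ already used are diffeomorphisms onto open sets. Hence the joint law of these two states and of the Keplerian state at $v$ is absolutely continuous.

By Theorem \ref{main}(a) with $p=2$, if $\eps_v$ is small enough, the state at $v$ belongs to its set $\cK$ except with probability $\varsigma/N$. Summing over the nodes proves the second assertion. The first follows, because the law of the assembled state is absolutely continuous.
\end{proof}

If all the bodies are aspherical, these tori have dimension $6N-4$, in a phase space of dimension $2(6N-3)$.

\subsection{Planetary Systems}

In Appendix \ref{planetary} we check that the nearly circular, nearly coplanar planetary tori have an invertible twist, positive mean tides and positive flattening. For them, $\cO$ has positive measure. Theorem \ref{main} and Lemma \ref{top} give the following extension of Arnold's theorem.

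\begin{theo}\label{planets}
Let $N\ge3$ and $\bar m_0,\dots,\bar m_{N-1}>0$. There is $\mu_0>0$ such that the following holds for $0<\mu<\mu_0$. Let the Sun and the planets be any aspherical bodies, of masses $\bar m_0,\mu\bar m_1,\dots,\mu\bar m_{N-1}$.

Then for all small $\eps$ there is a set of positive measure of quasi-periodic motions, with mutual distances of order $\eps^{-2}$, along which the spins and obliquities remain nearly constant. For all time, the centres of mass follow a nearly circular, nearly coplanar solution of the point-mass problem, in the sense of Theorem \ref{main}(c).
\end{theo}

The same conclusion holds if a planet is replaced by a cluster of the same total mass whose set $\cK$ has positive measure. The spin is then the angular momentum of the cluster. By Theorem \ref{many}, this allows a planet with any number of rigid satellites of arbitrary masses. By Theorem \ref{main}(a), the planet and its satellites may also form a planetary system of the kind just constructed.

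\appendix

\section{Non-degeneracy of the Free Rigid Body}\label{euler}

The twist of the Euler top is classical. We include a short proof, together with the computation of the flattening.

\begin{lem}\label{top}
For a single aspherical body, $\cK$ has full measure in $T^*SO(3)$.
\end{lem}

\begin{proof}
Let $\mathbb I$ be the inertia tensor and $\Pi$ the angular momentum, both in the body frame, and put $S=|\Pi|$. The manifold $Y$ is a circle bundle over $\{\Pi\ne0\}$. On it, $S$ and $H=\frac12\Pi\cdot\mathbb I^{-1}\Pi$ are commuting integrals. In the body frame $D=\frac12(\tr\mathbb I)\,\mathrm{Id}-\mathbb I$, and the vertical direction is $\Pi/S$. Therefore
$$\kappa=3\,\langle\Pi\cdot\mathbb I\Pi\rangle/S^2-\tr\mathbb I .$$
It suffices to show that, on each family of Liouville tori, neither $\kappa$ nor the Hessian determinant of $H$ in the actions vanishes identically. By analyticity they are then non-zero almost everywhere. The frequency map is a local diffeomorphism where the determinant is non-zero, so almost every torus is Diophantine.

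Suppose first that two moments equal $A$, and that the third equals $A'\ne A$. The actions are $S$ and the component $\Pi_*$ along the axis of symmetry. We have
$$H=\frac{S^2}{2A}+\Big(\frac1{A'}-\frac1A\Big)\frac{\Pi_*^2}{2},\qquad \kappa=(A'-A)\Big(\frac{3\Pi_*^2}{S^2}-1\Big),$$
and both claims are clear.

Now let $A_1<A_2<A_3$. Up to a null set, each sphere $|\Pi|=S$ is filled by four families of closed orbits. Each family starts at a pole on the first or the third axis, and ends at the separatrix. The actions are $S$ and $I$, where $2\pi I$ is the symplectic area enclosed by the orbit. By homogeneity, $H=S^2f(I/S)$, where $f$ is positive, analytic and non-constant on an interval. A direct computation gives
$$\det H''=2ff''-f'^2=4f^{3/2}(\sqrt f)'' .$$
If this vanished identically, $\sqrt f$ would be affine with a non-zero slope $c$, and $f'=2c\sqrt f$. At the separatrix, however, $f\to1/(2A_2)$, while the frequency $Sf'$ of the orbit tends to zero. This is a contradiction.

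Finally, at the pole $\kappa$ tends to $3A_1-\tr\mathbb I<0$ or to $3A_3-\tr\mathbb I>0$.
\end{proof}

\section{Non-degeneracy of the Planetary Tori}\label{planetary}

Consider point masses $\bar m_0,\mu\bar m_1,\dots,\mu\bar m_{N-1}$, with $N\ge3$, and divide the momenta and the energy by $\mu$. We use the following result of Chierchia and Pinzari \cite{CP}, namely the full torsion of the partially reduced problem.

\begin{theo}[Chierchia--Pinzari]\label{torsion}
Near the circular coplanar motions in which all planets revolve in the same sense, $Y_0$ has analytic symplectic coordinates $(\Lambda,\lambda,y)\in\R^{N-1}\times\T^{N-1}\times\R^{2(2N-3)}$ in which
$$H_0=F_{Kep}(\Lambda)+\mu f(\Lambda,\lambda,y).$$
Here $F_{Kep}$ is a sum of non-zero multiples of the $\Lambda_i^{-2}$, and $y=0$ corresponds to horizontal circles. For $\Lambda$ in a non-empty open set of well-spaced semi-major axes, the mean $\bar f$ of $f$ over $\lambda$ has an elliptic equilibrium at $y=0$. There it has a Birkhoff normal form of order four, whose matrix of second-order invariants is invertible.
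\end{theo}

In \cite{CP} the auxiliary Keplerian masses depend on $\mu$, and the estimates are uniform as $\mu\to0$. We freeze these masses at $\mu=0$. This adds to $f$ a combination of the kinetic energies of the planets, whose mean depends only on $\Lambda$. With this convention, $F_{Kep}$ and $f$ are independent of $\mu$.

\begin{lem}
For all small $\mu$, a set of positive measure of $Y_0$ is filled by Kolmogorov tori of nearly circular, nearly coplanar motions. On these tori, $\kappa$ and all the $\beta_j$ are positive.
\end{lem}

\begin{proof}
Choose $\Lambda^0$ in the open set of Theorem \ref{torsion}, with $F_{Kep}'(\Lambda^0)$ Diophantine. Write the Birkhoff actions of $\bar f(\Lambda^0,\cdot)$ as $r^2x$, with $x\in[1,2]^{2N-3}$ and $r$ small. After division by $r^4$, this Hamiltonian is the sum of an affine function of $x$, a fixed non-degenerate quadratic form, and a remainder $O(r)$. By Corollary \ref{polyKAM} with a fixed $K$, it has Kolmogorov tori arbitrarily close to $y=0$.

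Fix one of them, so close to $y=0$ that all the directions $u_{ij}$ stay within $30^\circ$ of the horizontal plane. Then $\beta_j>0$ on any nearby torus. Also $\kappa>0$, because $D_0$ is a positive combination of the tensors $(Q_i-Q_j)\otimes(Q_i-Q_j)$.

Apply Lemma \ref{birkhoff}(3) to $\bar f$, with parameter $w=\Lambda-\Lambda^0$. The flows used there extend to symplectic maps of the whole space, which fix $\Lambda$ and translate $\lambda$ by a function of the other variables. They therefore commute with averaging over $\lambda$. We obtain coordinates $x=(w,x')$ and $\theta=(\lambda,\theta')$ in which
$$\bar f=E_1(x)+O(|x|^n),$$
where $\partial_{x'}E_1(0)$ is Diophantine and $\partial_{x'}^2E_1(0)$ is invertible.

Now use Lemma \ref{averaging}, with $\eps=\mu$ and all $b_i=0$. First eliminate $\lambda$, with $U=F_{Kep}$, $a=1$ and $c=0$. Then eliminate $\theta'$, with $U=F_{Kep}+\mu E_1$, $a=2$ and $c=1$. Modulo $\cA_n$, the Hamiltonian becomes
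$$E=F_{Kep}+\mu E_1+\mu^2E_2(x,\mu).$$
Multiplying $E''$ on both sides by $\operatorname{diag}(1,\mu^{-1/2})$ gives $\operatorname{diag}(F_{Kep}'',\partial_{x'}^2E_1)+O(\mu^{1/2})$. Hence $(E'')^{-1}=O(\mu^{-1})$.

Finally apply Corollary \ref{polyKAM} to the box $|x|\le\mu^{1/2}$, with $K=\mu^{-2}$, $\eta=\mu^{(n-1)/2}$ and $n$ large. For small $\mu$, Kolmogorov tori cover more than half of this box times the torus of angles.
\end{proof}

\end{document}
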